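# A short proof that there is no Efimov effect in dimensions four and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barth and Bitter proved that three particles in $\mathbb R^d$, $d\ge4$, with short-range pair interactions have finite discrete spectrum. We give a short, elementary proof under weaker hypotheses. The main point is that a Neumann boundary condition on a ball of radius $R$ lowers the two-body energy by at most $o(R^{-2})$. Hardy's inequality for the third particle absorbs this loss. One argument covers all $d\ge 4$, with or without Fermi statistics. It uses no Faddeev equations, no resolvent expansions and no information about zero-energy resonances.

## 1. Introduction

### The theorem

Let $d\ge4$. Three particles have masses $m_i>0$ and positions $r_i\in\mathbb R^d$. Their relative motion takes place in the $2d$-dimensional Euclidean space

$$X=\Big\{z=(r_1,r_2,r_3):\ \sum m_ir_i=0\Big\},\qquad |z|^2=2\sum m_i|r_i|^2 .$$

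With this norm the kinetic energy is $-\Delta$. For a pair $\alpha=ij\in\{12,23,31\}$ with third particle $k$, the Jacobi coordinates

$$x_\alpha=\sqrt{\tfrac{2m_im_j}{m_i+m_j}}\,(r_i-r_j),\qquad y_\alpha=\sqrt{\tfrac{2m_k(m_i+m_j)}{m_1+m_2+m_3}}\,\Big(r_k-\tfrac{m_ir_i+m_jr_j}{m_i+m_j}\Big)$$

identify $X$ isometrically with $\mathbb R^d\times\mathbb R^d$. We absorb the mass factors into the potentials, so that the Hamiltonians are

$$H=-\Delta+\sum_\alpha v_\alpha(x_\alpha)\ \text{ in }L^2(X),\qquad h_\alpha=-\Delta+v_\alpha\ \text{ in }L^2(\mathbb R^d).$$

We assume that each $v_\alpha$ is real and that

$$v_\alpha\in L^{d/2}_{\rm loc}(\mathbb R^d),\qquad |x|^2v_\alpha(x)\to0\quad\text{as }|x|\to\infty. \tag{1}$$

The operators are defined by their quadratic forms on $H^1$; see (2) below.

In the *fermionic case* the masses are equal, and the $v_\alpha$ are all the same even function. We then restrict $H$ to antisymmetric functions and $h_\alpha$ to odd functions. In either case put

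$$\mu=\min_\alpha\,\inf\sigma(h_\alpha).$$

Since the potentials vanish at infinity, $\mu\le0$.

> **Theorem.** Let $d\ge4$ and assume (1). Then $\sigma_{\rm ess}(H)=[\mu,\infty)$, and $H$ has finitely many eigenvalues below $\mu$, counted with multiplicity. In particular, $\sigma_{\rm disc}(H)$ is finite. The same holds in the fermionic case.

### Previous results

For $d=3$ the finiteness statement is false, because two-body resonances at zero energy can produce infinitely many eigenvalues. This effect was predicted by Efimov [3] and proved by Yafaev [12]. Sobolev [10] proved the eigenvalue asymptotics.

The best previous result for $d\ge4$ that I know is due to Barth and Bitter [1, Theorems 2.1 and 2.2]. They prove that $\sigma_{\rm disc}(H)$ is finite in these cases:

- $d=4$, with $v_\alpha\le0$ and $|v_\alpha(x)|\le C(1+|x|)^{-b}$ for some $b>4$;
- $d\ge5$, or $d\ge4$ for fermions, with $v_\alpha\in L^d_{\rm loc}$ and $|v_\alpha(x)|\le C|x|^{-b}$ at infinity for some $b>2$.

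They treat $\mu=0$. For $\mu<0$ they refer to an adaptation of Zhislin's work [13].

For $d=4$, their proof constructs the resonance function, finds its asymptotics, and expands the two-body resolvent at zero using Hankel functions. It then applies Sobolev's Birman–Schwinger principle for the Faddeev equations, with compactness obtained from Hilbert–Schmidt and Schur estimates. I know of no other proof for $d=4$, and the later account in [5] still refers to this one.

In the remaining cases, they show that a virtual level is an eigenvalue and invoke the variational argument of Vugalter and Zhislin [11]. Later developments of that method [2, 5] also rest on decay estimates for zero-energy solutions. Gridnev [4] has a short proof of a related theorem of Vugalter and Zhislin, but its hypothesis excludes three particles with two resonant pairs.

### What is new

The new ingredient is Lemma 1, a bound on the Neumann energy that is uniform in the potential. It replaces the whole threshold analysis, and there is no need to distinguish between resonances, zero eigenvalues, regular thresholds and $\mu<0$. Since the lemma requires no boundary condition, the three-body estimate needs neither angular cutoffs nor boundary terms.

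Hypothesis (1) includes all the cases of [1]. For $d=4$ it removes the sign condition, allows local singularities, and weakens the required decay from $O(|x|^{-b})$, $b>4$, to $o(|x|^{-2})$.

Several ideas are borrowed. The cones, the radial Hardy inequality and the logarithmic localization in Sections 3 and 4 come from the method of Zhislin and Vugalter [11, 13]; see also [2, 5]. Lemma 1 uses Kato's inequality [6], which we prove in the form needed. It also uses the classical cutoff showing that there are no point interactions for $d\ge4$, that is, that $-\Delta$ is essentially self-adjoint on $C_c^\infty(\mathbb R^d\setminus\{0\})$ (cf. [9, Theorem X.11]). Related estimates for the binding energy of two distant wells in $\mathbb R^4$ are discussed in [8].

### Standard tools

Besides Rellich's compactness theorem and the spectral theorem, we use two facts.

*Form bound.* Let $U$ be $\mathbb R^d$ or a ball in $\mathbb R^d$, and let $W\in L^{d/2}(U)+L^\infty(U)$. For every $a>0$ there is $C_a$ such that

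$$\int_U|W||u|^2\le a\|\nabla u\|^2+C_a\|u\|^2,\qquad u\in H^1(U). \tag{2}$$

To see this, write $W$ as a bounded function plus one of small $L^{d/2}$ norm, and apply the Hölder and Sobolev inequalities. Integrating over $y_\alpha$ gives the same bound for $v_\alpha(x_\alpha)$ on $H^1(X)$. Here and below, $\|\cdot\|$ is the $L^2$ norm.

*Mean value inequality* [7, Chapter 9]. Let $U$ be open, $f\in L^1_{\rm loc}(U)$, and $\Delta f\ge0$ as a distribution. Fix $r>0$. For almost every $x$ with $\overline{B(x,r)}\subset U$, the value $f(x)$ is at most the average of $f$ over $B(x,r)$.

## 2. The two-body estimate

Let $B$ be the open unit ball in $\mathbb R^d$, $d\ge4$.

**Lemma 1.** *For every $\varepsilon>0$ there is $\delta=\delta(d,\varepsilon)\in(0,\frac14)$ with the following property. Let $W\in L^{d/2}(B)$ be real, with $W(x)\ge-\varepsilon$ for $|x|>\delta$, and put*

$$q[u]=\int_B\big(|\nabla u|^2+W|u|^2\big).$$

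*If $q\ge0$ on $H^1_0(B)$, then $q[u]\ge-2\varepsilon\|u\|^2$ for all $u\in H^1(B)$. If $W$ is even, the same implication holds with both spaces restricted to odd functions.*

*Proof.* Put $\delta=\frac14e^{-T}$, where $T\ge1$ will be chosen in terms of $d$ and $\varepsilon$. The constants $C,C_1,C_2$ below depend only on $d$.

Suppose that the conclusion fails. By (2) and Rellich's theorem, $q$ attains its minimum among $L^2$-normalized functions in $H^1(B)$. So there are a real $u\neq0$ in $H^1(B)$ and a number $\lambda>2\varepsilon$ such that

$$\int_B\big(\nabla u\cdot\nabla\varphi+(W+\lambda)u\varphi\big)=0\qquad\text{for all }\varphi\in H^1(B). \tag{3}$$

In the odd case we minimize over odd functions. This gives (3) for odd $\varphi$, and for even $\varphi$ it holds by parity. Thus (3) holds for all $\varphi$ in that case too.

We reach a contradiction by showing that both

$$I=\Big(\int_{|x|<1/4}u^2\Big)^{1/2}\qquad\text{and}\qquad J=\int_{1/4<|x|<1}|u|$$

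vanish.

**Step 1: Kato's inequality.** Let $\eta\ge0$ be smooth, zero for $|x|\le\delta$, and constant near $\partial B$. For $t>0$ put $u_t=\sqrt{u^2+t^2}$, and take $\varphi=\eta u/u_t$ in (3). Then

$$\nabla u\cdot\nabla\varphi=\nabla u_t\cdot\nabla\eta+\eta\,t^2u_t^{-3}|\nabla u|^2\ge\nabla u_t\cdot\nabla\eta .$$

Also $W+\lambda\ge\varepsilon$ wherever $\eta>0$. Since $\nabla\eta$ has compact support in $B$, integration by parts gives $\varepsilon\int_B\eta u^2/u_t\le\int_Bu_t\Delta\eta$. Letting $t\to0$, we obtain

$$\varepsilon\int_B\eta\,|u|\le\int_B|u|\,\Delta\eta. \tag{4}$$

In particular, $\Delta|u|\ge0$ as a distribution in $\{\delta<|x|<1\}$.

**Step 2: $J$ controls $I$.** The mean value inequality on balls of radius $\frac14$ gives $|u(x)|\le CJ$ for almost every $x$ in the shell $\frac12<|x|<\frac34$. Let

$$\chi(x)=\min\{1,(3-4|x|)_+\}.$$

Its gradient vanishes outside this shell. We have $\chi u\in H^1_0(B)$, and $\chi u$ is odd if $u$ is, so $q[\chi u]\ge0$. Taking $\varphi=\chi^2u$ in (3) gives

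$$q[\chi u]+\lambda\|\chi u\|^2=\|u\nabla\chi\|^2 .$$

The left side is at least $\varepsilon I^2$. Therefore

$$\sqrt\varepsilon\,I\le C_1J. \tag{5}$$

**Step 3: $J$ is much smaller than $I$.** Fix a smooth $g:\mathbb R\to[0,1]$ with $g=0$ on $(-\infty,0]$ and $g=1$ on $[1,\infty)$. Put

$$\eta(x)=g\big(T^{-1}\log(|x|/\delta)\big).$$

Then $\eta=0$ for $|x|\le\delta$ and $\eta=1$ for $|x|\ge\frac14$. In between,

$$\Delta\eta=|x|^{-2}\big(T^{-2}g''+(d-2)T^{-1}g'\big).$$

Because $d\ge4$, we have $r^{d-5}\le r^{-1}$ for $r\le1$. Hence

$$\|\Delta\eta\|^2\le\frac{C_2^2}{T^2}\int_\delta^{1/4}r^{d-5}\,dr\le\frac{C_2^2}{T}.$$

(This is the estimate that fails for $d=3$.) Now (4) and the Cauchy–Schwarz inequality give

$$\varepsilon J\le C_2T^{-1/2}I. \tag{6}$$

Choose $T>(C_1C_2)^2\varepsilon^{-3}$. Then (5) and (6) force $I=J=0$, which contradicts $u\ne0$. ∎

**Corollary 2.** *For every $\varepsilon>0$ there is $R_0$ such that, for all $R\ge R_0$, all $\alpha$, and all $u\in H^1(\{|x|<R\})$, odd in the fermionic case,*

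$$\int_{|x|<R}\big(|\nabla u|^2+(v_\alpha-\mu)|u|^2\big)\ge-\frac{\varepsilon}{R^2}\int_{|x|<R}|u|^2 .$$

*Proof.* Rescale to $B$, so that the potential becomes $W(x)=R^2(v_\alpha(Rx)-\mu)$. Since $h_\alpha\ge\mu$, we have $q\ge0$ on $H_0^1(B)$, or on its odd part in the fermionic case. Let $\delta=\delta(d,\varepsilon/2)$. Since $\mu\le0$, for $|x|>\delta$ we have

$$W(x)\ge-\delta^{-2}\sup_{|\xi|\ge\delta R}|\xi|^2|v_\alpha(\xi)| .$$

By (1), the right side is at least $-\varepsilon/2$ for all large $R$. Apply Lemma 1 with $\varepsilon/2$ in place of $\varepsilon$. ∎

## 3. Positivity outside a ball

We need Hardy's inequality without boundary conditions. Let $n\ge4$, $a\ge0$ and $f\in C_c^\infty([0,\infty))$. Expanding the square and integrating by parts gives

$$0\le\int_a^\infty\Big|f'+\frac fr\Big|^2r^{n-1}dr=\int_a^\infty\Big(|f'|^2-(n-3)\frac{|f|^2}{r^2}\Big)r^{n-1}dr-a^{n-2}|f(a)|^2 .$$

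Applying this along rays, and using $n-3\ge1$, we get

$$\int_U|\nabla f|^2\,d\xi\ge\int_U\frac{|f|^2}{|\xi|^2}\,d\xi,\qquad f\in C_c^\infty(\mathbb R^n), \tag{7}$$

whenever $U\subset\mathbb R^n$ is a measurable cone with vertex $0$ or the exterior of a ball centred at $0$.

Let $Q$ be the quadratic form of $H-\mu$:

$$Q[\psi]=\int_X\Big(|\nabla\psi|^2+\Big(\sum_\alpha v_\alpha(x_\alpha)-\mu\Big)|\psi|^2\Big).$$

In the fermionic case $\psi$ is taken antisymmetric. Exchanging the particles of the pair $\alpha$ sends $(x_\alpha,y_\alpha)$ to $(-x_\alpha,y_\alpha)$. So such a $\psi$ is odd in $x_\alpha$ for each fixed $y_\alpha$, as Corollary 2 requires.

**Lemma 3.** *There is $L\ge1$ such that*

$$Q[\psi]\ge\frac12\int_X\frac{|\psi|^2}{|z|^2}$$

*for all $\psi\in H^1_0(\{|z|>L\})$, antisymmetric in the fermionic case.*

*Proof.* By (2) and density we may assume $\psi\in C_c^\infty(\{|z|>L\})$. In the fermionic case we antisymmetrize the approximating functions.

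For $\alpha\ne\beta$, the equations $x_\alpha=x_\beta=0$ imply $z=0$. So $|x_\alpha|+|x_\beta|$ is a norm on $X$, and there is $\kappa\in(0,1)$ with $|x_\alpha|+|x_\beta|\ge2\kappa|z|$ for all $\alpha\neq\beta$. The three cones

$$K_\alpha=\{|x_\alpha|<\kappa|y_\alpha|\}$$

are therefore disjoint. Let $K_0$ be the complement of their union. From $|z|\le|x_\alpha|+|y_\alpha|$ we get

$$|y_\alpha|\ge|z|/2\ \text{ on }K_\alpha,\qquad |x_\alpha|\ge\kappa|z|/2\ \text{ on }X\setminus K_\alpha. \tag{8}$$

Split the integral defining $Q$ as follows:

$$Q[\psi]=\sum_\alpha\int_{K_\alpha}\big(|\nabla\psi|^2+(v_\alpha-\mu)|\psi|^2\big)+\int_{K_0}\big(|\nabla\psi|^2-\mu|\psi|^2\big)+\sum_\alpha\int_{X\setminus K_\alpha}v_\alpha|\psi|^2. \tag{9}$$

*The first sum.* Fix $\alpha$ and write $(x,y)=(x_\alpha,y_\alpha)$. For fixed $y$, the slice of $K_\alpha$ is the ball $|x|<\kappa|y|$. By (8), $\psi$ vanishes on this slice unless $|y|\ge L/2$. For large $L$ we may therefore apply Corollary 2 with $R=\kappa|y|$ and $\varepsilon=\kappa^2/4$. Integrating over $y$ gives

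$$\int_{K_\alpha}\big(|\nabla_x\psi|^2+(v_\alpha-\mu)|\psi|^2\big)\ge-\frac14\int_{K_\alpha}\frac{|\psi|^2}{|y|^2}.$$

For fixed $x$, the slice of $K_\alpha$ is the exterior region $|y|>|x|/\kappa$. So (7) with $n=d$ gives

$$\int_{K_\alpha}|\nabla_y\psi|^2\ge\int_{K_\alpha}\frac{|\psi|^2}{|y|^2}.$$

Add these inequalities and use $|y|\le|z|$. The integral over $K_\alpha$ in (9) is then at least $\frac34\int_{K_\alpha}|\psi|^2/|z|^2$.

*The middle term.* By $\mu\le0$ and (7) with $n=2d$, it is at least $\int_{K_0}|\psi|^2/|z|^2$.

*The last sum.* By (1) and (8), for large $L$ we have $|v_\alpha(x_\alpha)|\le\frac1{12}|z|^{-2}$ whenever $z\notin K_\alpha$ and $|z|>L$. So this sum is at least $-\frac14\int_X|\psi|^2/|z|^2$.

Adding the three bounds proves the lemma. ∎

## 4. Proof of the theorem

**The spectrum below $\mu$.** Take $L$ from Lemma 3, and put

$$\theta(z)=\min\Big\{\frac\pi2,\ \frac12\log_+\frac{|z|}L\Big\},\qquad \Omega=\{|z|<e^\pi L\}.$$

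Then $|\nabla\theta|^2\le\frac14\min\{1,|z|^{-2}\}$. For $\psi$ in the form domain of $H$, let

$$\psi_0=\psi\cos\theta\in H^1_0(\Omega),\qquad \psi_1=\psi\sin\theta\in H^1_0(\{|z|>L\}).$$

Both are antisymmetric if $\psi$ is. The product rule gives the usual localization formula

$$Q[\psi]=\sum_{j=0}^1\Big(Q[\psi_j]-\int_X|\nabla\theta|^2|\psi_j|^2\Big).$$

The term with $j=1$ is nonnegative by Lemma 3. Applying (2) to the term with $j=0$, we obtain

$$Q[\psi]\ge\tfrac12\big(\|\nabla\psi_0\|^2-M\|\psi_0\|^2\big), \tag{10}$$

with $M$ independent of $\psi$.

The Dirichlet Laplacian on the ball $\Omega$ has finitely many eigenvalues below $M$, counted with multiplicity. Let $e_1,\dots,e_N$ be corresponding orthonormal eigenfunctions. If $\psi$ satisfies the $N$ linear conditions $\langle e_k,\psi\cos\theta\rangle_{L^2(\Omega)}=0$, then $Q[\psi]\ge0$ by (10).

Since $H$ is bounded below, its spectral subspace for $(-\infty,\mu)$ lies in the form domain. On the nonzero elements of that subspace, $Q$ is strictly negative. Hence the subspace has dimension at most $N$.

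**The spectrum above $\mu$.** It remains to show that $[\mu,\infty)\subset\sigma(H)$. This is the easy half of the HVZ theorem, and we recall the standard argument.

Fix $s\ge0$, $\varepsilon>0$, and a pair $\alpha$ with $\mu\in\sigma(h_\alpha)$. Multiplying approximate eigenvectors by wide smooth radial cutoffs, we find compactly supported unit vectors $f\in D(h_\alpha)$ and $\phi\in H^2(\mathbb R^d)$ with

$$\|(h_\alpha-\mu)f\|<\varepsilon,\qquad\|(-\Delta-s)\phi\|<\varepsilon .$$

For large $|a|$, the function $\psi(z)=f(x_\alpha)\phi(y_\alpha-a)$ is supported in $K_\alpha$. By (1) and (8), the other two potentials tend to zero uniformly on its support as $|a|\to\infty$. Hence, for large $|a|$,

$$\|(H-\mu-s)\psi\|<3\varepsilon\|\psi\|.$$

In the fermionic case, carry out this computation with the unrestricted operator and an odd $f$. Then sum $\psi$ over the three cyclic permutations of the particles. The sum is antisymmetric. It satisfies the same inequality, because its terms are supported in the three disjoint cones.

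Thus $\mu+s\in\sigma(H)$ for every $s\ge0$. It follows that $\sigma_{\rm ess}(H)=[\mu,\infty)$ and that the discrete spectrum consists of at most $N$ eigenvalues, counted with multiplicity. ∎

## References

1. S. Barth, A. Bitter, *On the virtual level of two-body interactions and applications to three-body systems in higher dimensions*, arXiv:1904.12713 (2019).
2. S. Barth, A. Bitter, S. Vugalter, *Decay properties of zero-energy resonances of multi-particle Schrödinger operators and why the Efimov effect does not exist for systems of $N\ge4$ particles*, arXiv:1910.04139 (2019).
3. V. Efimov, *Energy levels arising from resonant two-body forces in a three-body system*, Phys. Lett. B **33** (1970), 563–564.
4. D. K. Gridnev, *Why there is no Efimov effect for four bosons and related results on the finiteness of the discrete spectrum*, arXiv:1210.5147 (2012).
5. D. Hundertmark, M. R. Schulz, S. Vugalter, *Why a system of three bosons on separate lines can not exhibit the confinement induced Efimov effect*, arXiv:2411.19263 (2024).
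6. T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. **13** (1972), 135–148.
7. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
8. J. Rau, M. R. Schulz, *On the Efimov effect for four particles in dimension two*, arXiv:2602.05942 (2026).
9. M. Reed, B. Simon, *Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness*, Academic Press, 1975.
10. A. V. Sobolev, *The Efimov effect. Discrete spectrum asymptotics*, Comm. Math. Phys. **156** (1993), 101–126.
11. S. A. Vugalter, G. M. Zhislin, *The symmetry and Efimov's effect in systems of three-quantum particles*, Comm. Math. Phys. **87** (1982), 89–103.
12. D. R. Yafaev, *On the theory of the discrete spectrum of the three-particle Schrödinger operator*, Mat. Sb. **94** (1974), 567–593.
13. G. M. Zhislin, *Finiteness of the discrete spectrum in the quantum $N$-particle problem*, Theoret. and Math. Phys. **21** (1974), 971–980.
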